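# The electric field in the three-dimensional Bean model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bean's model of a hard superconductor, the current is determined by a variational inequality from which the electric field has been eliminated. We prove that in a simply connected three-dimensional Lipschitz body the electric field is also unique, and that it is an integrable function, so that the constitutive law holds pointwise. In a multiply connected body both properties hold as long as the circulating current is not maximal, and both can fail when it is. The proof treats gradient fields as the rigid translations of a non-coercive rate-independent system. The conclusions on the electric field are then extended to field-dependent critical currents.

## 1 Introduction

A hard superconductor placed in a slowly varying magnetic field responds in a rate-independent way. The standard description of this behaviour is Bean's critical-state model [8]. For a body $\Omega\subset\mathbb R^3$ in an applied field $B_e$, it couples the eddy-current equations

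$$\operatorname{curl}E=-\partial_t(B+B_e),\qquad \operatorname{curl}B=J,\qquad \operatorname{div}B=0$$

with a threshold law in $\Omega$:

$$|J|\le j,\qquad E=\rho J,\qquad \rho\ge0,\qquad \rho=0\ \text{ where }|J|<j. \tag{1.1}$$

Here $J$ is the current density, which vanishes outside $\Omega$, and $j$ is its critical value. The resistivity $\rho$ is an unknown Lagrange multiplier.

It is classical that $J$ and $B$ solve a well-posed variational inequality. The electric field is also needed, since $E\cdot J$ gives the distribution of the losses. However, Faraday's law determines it only up to a gradient, and the energy balance bounds it only as a measure. This leaves two questions: is $E$ unique, and is it a function? To our knowledge, both have remained open for three-dimensional bodies without symmetry.

We answer them using the *shape reduction* developed by Gidoni [16] for crawling locomotion. The energy of a crawler is invariant under translations. Minimizing the dissipation over translations gives a closed problem for the shape, and the whole motion is determined whenever the minimizer is unique. In a superconductor the magnetic flux plays the role of the shape, and gradient fields play that of the translations. The space of translations is now infinite-dimensional, and uniqueness of the minimizer, which is hypothesis $(*)$ in [16], becomes the main thing to prove.

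Our main result is Theorem 2.4 in Section 2. It requires no symmetry, no convexity and no regularity of the initial current. Section 3 gives examples and shows that the topological assumption cannot be dropped. In Section 4, with Theorem 4.1, we let the critical current depend on time and on the magnetic field. Section 5 applies this to Kim's law. We consider the electric field only inside the body.

**The electric field in critical-state models.** The variational formulation goes back to Bossavit [10] and Prigozhin [19]. For three-dimensional bodies see Elliott and Kashima [14], and for Lagrange multipliers in related problems see the survey [20].

For a long cylinder in a parallel field the problem is scalar, and $\rho$ is a Monge–Kantorovich transport density. Uniqueness and absolute continuity of such densities are proved by disintegration along transport rays [1, 15], and Crasta and Malusa [11] give explicit formulas in the superconducting setting. Barrett and Prigozhin construct measure-valued electric fields for two-dimensional problems and for thin films [6, 7]. If the displacement current is retained, $E$ enters the energy and is unique for that reason [21]. For (1.1) in three dimensions, neither transport rays nor such an energy are available.

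**Weighted regularity and renormalization.** The difference of two resistivities solves $\operatorname{curl}(mJ)=0$. Babadjian and Francfort [4, 5] study this equation in planar Hencky plasticity, using characteristics and the Sobolev regularity of the stress. In our case $J$ is in general discontinuous.

We show that $J$ nevertheless satisfies a Sobolev-type bound *with respect to the resistivity measure*. This estimate is related to the difference-quotient method of plasticity [9]. It allows a commutator argument in the style of DiPerna and Lions [13]. We do not show that the commutators vanish. We show that the resulting defects are equal and are carried by mutually singular measures, so they must be zero.

## 2 Magnetization with a field-independent critical current

### 2.1 Formulation of the problem

Let $\Omega\subset\mathbb R^3$ be bounded, open and connected, with Lipschitz boundary. We denote by $\mathcal J$ the space of fields $Y\in L^\infty(\mathbb R^3;\mathbb R^3)$ that vanish outside $\Omega$ and are divergence-free in $\mathbb R^3$. For $Y\in\mathcal J$ we set

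$$A_Y=\frac1{4\pi|\cdot|}*Y,\qquad B_Y(x)=\operatorname{curl}A_Y(x)=\int Y(x-z)\times\frac{z}{4\pi|z|^3}\,dz .$$

The field $B_Y$ is continuous, $\operatorname{curl}B_Y=Y$, and

$$\|B_Y\|_{H^1}+\|B_Y\|_{L^\infty}\le C\|Y\|_{L^\infty},\qquad \|A_Y\|_{L^6}\le C\|B_Y\|_{L^2}. \tag{2.1}$$

The critical current is a positive function $j\in C^2(\mathbb R^3)$. Bean's original model has $j$ constant. The admissible currents and the dissipation potential are

$$\mathcal K=\{Y\in\mathcal J:\ |Y|\le j\ \text{a.e.}\},\qquad \mathcal R(E)=\int_\Omega j\,d|E| ,$$

where $E$ is a finite $\mathbb R^3$-valued measure on $\Omega$. We identify integrable functions with measures.

The applied field is $B_e=\operatorname{curl}A_e$, with $A_e\in W^{1,1}(0,T;H^2(\mathbb R^3;\mathbb R^3))$. Only the restriction of $A_e$ to $\Omega$ matters, so uniform fields are included by means of a cut-off.

Given a current $J(t)$, we write $B=B_J$. If $B\in W^{1,1}(0,T;L^2)$, then by (2.1) we can define, for almost every $t$,

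$$F=\partial_t(A_J+A_e),\qquad N(t)=\|\dot B(t)\|_{L^2}+\|\dot A_e(t)\|_{H^2}.$$

We have $N\in L^1(0,T)$, $\|F\|_{L^1(\Omega)}\le CN$, and

$$\operatorname{curl}F=\dot B+\dot B_e,\qquad \int_\Omega F\cdot Y=\int_{\mathbb R^3}(\dot B+\dot B_e)\cdot B_Y\quad\text{for }Y\in\mathcal J. \tag{2.2}$$

**Definition 2.1.** Let $F\in L^1(\Omega;\mathbb R^3)$ and $J\in\mathcal K$. A measure $E$ is *optimal for $(F,J)$* if

$$E=-F+D\varphi\ \text{ for some }\varphi\in BV(\Omega),\qquad \mathcal R(E)=-\int_\Omega F\cdot J. \tag{2.3}$$

A pair $(J,E)$ is a *solution* with initial current $J_0$ if $J(0)=J_0$, $J(t)\in\mathcal K$ for all $t$, $B\in W^{1,1}(0,T;L^2)$, and $E(t)$ is optimal for $(F(t),J(t))$ for almost every $t$.

The first condition in (2.3) is Faraday's law, and the second is the balance of power. If $E$ is integrable, then $\int J\cdot\nabla\varphi=0$, and the balance reads $\int(j|E|-J\cdot E)=0$. This is equivalent to (1.1).

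We shall use the following theorem of Moreau [18].

**Theorem 2.2.** *Let $\mathcal C$ be a closed convex subset of a Hilbert space $H$, let $u_0\in\mathcal C$ and let $g\in W^{1,1}(0,T;H)$. There is exactly one $u\in W^{1,1}(0,T;H)$ with values in $\mathcal C$ such that $u(0)=u_0$ and, for almost every $t$,*

$$\langle\dot u+\dot g,\,v-u\rangle\ge0\qquad\text{for every }v\in\mathcal C .$$

### 2.2 Uniqueness and integrability of the electric field

**Definition 2.3.** A current $J\in\mathcal K$ is *saturated* if there is a curl-free field $h\in L^2(\Omega;\mathbb R^3)$ such that

$$\int_\Omega h\cdot J=\max_{Y\in\mathcal K}\int_\Omega h\cdot Y>0 .$$

In a ring, $\int h\cdot Y$ is a multiple of the net current through a cross-section. Saturation then means that the ring carries the largest net current it can. In a simply connected body $h$ is a gradient and all these integrals vanish, so no current is saturated.

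**Theorem 2.4.** *For every $J_0\in\mathcal K$ there exists a solution, and its current $J$ is unique. For almost every $t$ at which $J(t)$ is not saturated, there is exactly one optimal measure for $(F(t),J(t))$. It belongs to $L^1(\Omega;\mathbb R^3)$ and satisfies (1.1) almost everywhere.*

*In particular, if $\Omega$ is simply connected, the solution $(J,E)$ is unique, and $E=\rho J$ with $\rho\in L^1((0,T)\times\Omega)$.*

*Proof.* We first reduce the problem to one for the current, and then recover $E$ as a minimizer. The four lemmas stated along the way are proved afterwards.

Fix a radial mollifier $\omega$, supported in the unit ball, which is the square of a smooth function. Then $|\nabla\omega|\le C\sqrt\omega$. For a function or a measure $f$ we write $f^\delta=f*\omega_\delta$, where $\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$. We decompose each measure $E$ as

$$E=n\lambda,\qquad \lambda=|E|/j,\qquad |n|=j\quad\lambda\text{-a.e.}$$

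Thus $\lambda$ is the resistivity, and $\mathcal R(E)=\int j^2\,d\lambda$.

**Lemma 2.5.** *Let $F\in L^1(\Omega;\mathbb R^3)$.*

*(i) If $E=-F+D\varphi$ with $\varphi\in BV(\Omega)$, then $\int_\Omega Y^\delta\cdot dE\to-\int_\Omega F\cdot Y$ as $\delta\to0$, for every $Y\in\mathcal J$.*

*(ii) The reduced dissipation satisfies*

$$\mathcal R_{\rm sh}(F):=\min_{\varphi\in BV(\Omega)}\mathcal R(-F+D\varphi)=\max_{Y\in\mathcal K}\Big(-\int_\Omega F\cdot Y\Big).$$

*(iii) If $E=n\lambda$ is optimal for $(F,J)$, then $J^\delta\to n$ in $L^2(\lambda)$.*

By (ii), an optimal measure for $(F,J)$ exists if and only if $J$ attains the maximum. In that case the optimal measures are exactly the minimizers, and they form a convex set. By (2.2), $J(t)$ attains the maximum if and only if

$$\langle\dot B+\dot B_e,\,v-B\rangle_{L^2}\ge0\qquad\text{for every }v\in\mathcal C:=\{B_Y:\ Y\in\mathcal K\}.$$

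The set $\mathcal C$ is convex and weakly compact in $L^2$, and $Y\mapsto B_Y$ is injective. Theorem 2.2 therefore gives the existence of a solution and the uniqueness of $J$.

To study the minimizers we introduce a second, singular, probability kernel and a measure of the oscillation of $J$:

$$\kappa_\varepsilon(z)=\frac{\mathbf 1_{\{|z|<\varepsilon\}}}{4\pi\varepsilon|z|^2},\qquad \Theta_\varepsilon(x)=\int\kappa_\varepsilon(z)\,|J(x-z)-n(x)|^2\,dz .$$

We also set $\varepsilon_k=2^{-k}$ for $k\ge 0$.

**Lemma 2.6.** *For almost every $t$, every optimal measure for $(F(t),J(t))$ satisfies*

$$\liminf_{k\to\infty}\ \varepsilon_k^{-2}\int_S\Theta_{\varepsilon_k}\,d\lambda<\infty\qquad\text{for every compact }S\subset\Omega. \tag{2.4}$$

**Lemma 2.7.** *Let $E=n\lambda$ be optimal for $(F,J)$. Assume (2.4) and $\operatorname{curl}E\in L^2(\Omega)$.*

*(i) If $m$ is a signed measure with $|m|\le\lambda$ and $\operatorname{curl}(nm)=0$, then $\operatorname{curl}(nm^+)=\operatorname{curl}(nm^-)=0$.*

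*(ii) The singular part $\lambda^s$ of $\lambda$ satisfies $\operatorname{curl}(n\lambda^s)=0$.*

**Lemma 2.8.** *Let $E=n\lambda$ be optimal for $(F,J)$, with $J$ not saturated. If $0\le m\le\lambda$ and $\operatorname{curl}(nm)=0$ in $\Omega$, then $m=0$.*

Take a time at which (2.2) and the conclusion of Lemma 2.6 hold, and at which $J(t)$ is not saturated. For every optimal $E$ we have $\operatorname{curl}E=-\dot B-\dot B_e\in L^2$. Lemmas 2.7(ii) and 2.8 give $\lambda^s=0$, so $\lambda=\rho\,dx$. Since $J^\delta\to J$ almost everywhere, Lemma 2.5(iii) gives $n=J$ almost everywhere on $\{\rho>0\}$. This proves (1.1).

Now let $\rho_1J$ and $\rho_2J$ be two optimal fields. Their average is optimal, with $\lambda=\frac12(\rho_1+\rho_2)\,dx$ and $n=J$. The measure $m=\frac12(\rho_1-\rho_2)\,dx$ satisfies $|m|\le\lambda$, and $nm$ is a gradient. By Lemmas 2.7(i) and 2.8, $m^+=m^-=0$. Hence $\rho_1=\rho_2$.

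It remains to check measurability in time when $\Omega$ is simply connected. Gradients of $W^{1,1}$ functions form a closed subspace of $L^1(\Omega;\mathbb R^3)$, and $\mathcal R$ and $\mathcal R_{\rm sh}$ are continuous on $L^1$. After choosing a Borel representative of $F$, the map $t\mapsto E(t)\in L^1$ thus has a Borel graph over a Borel set of full measure. It is therefore Borel. Finally $\|E(t)\|_{L^1}\le CN(t)$ by (2.3), so $\rho=|E|/j$ is integrable. ∎

**Remark 2.9 (Stasis domain).** The set $\mathcal K$ is the section of the pointwise constraint $\{|Y|\le j\}$ by the annihilator of the gradients. It is the analogue of the stasis domain of a crawler [16, Lemma 2.4]. We do not claim that the minimizer in $\mathcal R_{\rm sh}(F)$ is unique for every $F$, as condition $(*)$ of [16] would require. We prove this only for the rates that occur along an evolution, at almost every time.

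The proofs of Lemmas 2.5, 2.7 and 2.8 use only that $j$ is positive and continuous. This will matter in Section 4. Lemma 2.5 is a version of the stress–strain duality of plasticity [3, 12].

*Proof of Lemma 2.5.* (i) Extend $\varphi$ to a function in $BV(\mathbb R^3)$ with $|D\varphi|(\partial\Omega)=0$, as in [2, Proposition 3.21]. Since $Y^\delta$ is smooth, compactly supported and divergence-free, $\int_{\mathbb R^3}Y^\delta\cdot dD\varphi=0$. The contribution of $\mathbb R^3\setminus\Omega$ to this integral is at most

$$\|Y\|_\infty\,|D\varphi|\big(\{x\notin\Omega:\ \operatorname{dist}(x,\Omega)\le\delta\}\big),$$

which tends to zero. The term containing $F$ converges by dominated convergence.

(ii) For $Y\in\mathcal K$ we have $|Y^\delta|\le j^\delta$, and $j^\delta\to j$ uniformly on $\overline\Omega$. So (i) gives $-\int F\cdot Y\le\mathcal R(-F+D\varphi)$ for every $\varphi\in BV(\Omega)$.

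Conversely, equip $L^1(\Omega;\mathbb R^3)$ with the norm $\mathcal R$. The elements of the dual unit ball that annihilate $\{\nabla\varphi:\varphi\in C_c^\infty(\mathbb R^3)\}$ are exactly those of $\mathcal K$. By the Hahn–Banach theorem, the maximum in (ii) equals the infimum over smooth $\varphi$. A minimizing sequence, normalized to have zero mean, is bounded in $BV(\Omega)$. Compactness and lower semicontinuity give a minimizer.

(iii) By (i) and (2.3),

$$\int|J^\delta-n|^2d\lambda\le\int\big((j^\delta)^2+j^2\big)d\lambda-2\int J^\delta\cdot dE\ \longrightarrow\ 2\mathcal R(E)+2\int F\cdot J=0. \qquad ∎$$

*Proof of Lemma 2.6.* Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and let $0<\varepsilon\le1$. Constants may depend on $\eta$, but not on $\varepsilon$, $t$ or $E$. Put $L_\varepsilon f=f-f*\kappa_\varepsilon$. We work at a time at which $B$, $A_J$ and $A_e$ are differentiable, with an arbitrary optimal $E=n\lambda$. By (2.3), $\lambda(\Omega)\le CN(t)$.

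*Step 1: a pointwise bound.* The mass of $\kappa_\varepsilon$ in the ball of radius $r$ is $\min\{r/\varepsilon,1\}$. Newton's theorem on radial potentials therefore gives

$$L_\varepsilon B(x)=\int_{|z|<\varepsilon}\Big(1-\frac{|z|}\varepsilon\Big)\,J(x-z)\times\frac z{4\pi|z|^3}\,dz .$$

The kernel is odd, so we may replace $J(x-z)$ by $J(x-z)-n(x)$. Its modulus is at most $\varepsilon\kappa_\varepsilon$. Hence

$$|L_\varepsilon B|\le\varepsilon\sqrt{\Theta_\varepsilon}\qquad\lambda\text{-a.e.} \tag{2.5}$$

*Step 2: testing Faraday's law.* The field

$$Y=\operatorname{curl}(\eta^2L_\varepsilon B)=\eta^2J-\eta^2\,J*\kappa_\varepsilon+\nabla\eta^2\times L_\varepsilon B$$

belongs to $\mathcal J$. Its last two terms are continuous, and $(\eta^2J)^\delta-\eta^2J^\delta\to0$ uniformly. By Lemma 2.5(i), (iii) and by (2.2),

$$\int\eta^2(n-J*\kappa_\varepsilon)\cdot n\,d\lambda+\int(\nabla\eta^2\times L_\varepsilon B)\cdot n\,d\lambda=-\int\eta^2(\dot B+\dot B_e)\cdot L_\varepsilon B\,dx. \tag{2.6}$$

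We expand the square in $\Theta_\varepsilon$ and use $|J|\le j$ and $|n|=j$. This gives

$$\Theta_\varepsilon\le2(n-J*\kappa_\varepsilon)\cdot n+\big(j^2*\kappa_\varepsilon-j^2\big).$$

By (2.5) and Young's inequality, the second integral in (2.6) has modulus at most $\frac18\int\eta^2\Theta_\varepsilon\,d\lambda+C\varepsilon^2N(t)$.

*Step 3: the right-hand side of (2.6).* Since $\kappa_\varepsilon$ is even, $L_\varepsilon$ is symmetric on $L^2$. For $f,g\in H^1$,

$$\Big|\int g\cdot L_\varepsilon f\Big|=\frac12\Big|\iint\kappa_\varepsilon(z)\big(g(x-z)-g(x)\big)\cdot\big(f(x-z)-f(x)\big)\,dx\,dz\Big|\le\frac{\varepsilon^2}2\|\nabla g\|_{L^2}\|\nabla f\|_{L^2}.$$

By (2.1), the term containing $\dot B_e$ is thus bounded by $C\varepsilon^2N(t)$. For the same reason, the absolutely continuous function

$$Q_\varepsilon(t)=\frac12\int\eta B\cdot L_\varepsilon(\eta B)\,dx$$

satisfies $|Q_\varepsilon|\le C\varepsilon^2$. Moreover,

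$$L_\varepsilon(\eta B)-\eta L_\varepsilon B=B\,L_\varepsilon\eta+\int\kappa_\varepsilon(z)\big(\eta-\eta(\cdot-z)\big)\big(B(\cdot-z)-B\big)\,dz .$$

Both terms on the right have $L^2$ norm at most $C\varepsilon^2\|B\|_{H^1}$. Therefore $\int\eta^2\dot B\cdot L_\varepsilon B$ differs from $\dot Q_\varepsilon(t)$ by at most $C\varepsilon^2N(t)$.

Collecting the estimates, we obtain

$$\frac34\int\eta^2\Theta_\varepsilon\,d\lambda\le-2\dot Q_\varepsilon(t)+C\varepsilon^2N(t)+\int\eta^2\big(j^2*\kappa_\varepsilon-j^2\big)\,d\lambda. \tag{2.7}$$

So far we have used only that $j$ is continuous and lies between two positive constants on $\overline\Omega$.

*Step 4: conclusion.* As $j\in C^2$ and $\kappa_\varepsilon$ is even, the last integral in (2.7) is at most $C\varepsilon^2N(t)$. Hence

$$\int\eta^2\Theta_{\varepsilon_k}\,d\lambda\le\Phi_k(t):=-\tfrac83\dot Q_{\varepsilon_k}(t)+C\varepsilon_k^2N(t),\qquad \int_0^T\Phi_k\,dt\le C\varepsilon_k^2 .$$

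The function $\Phi_k$ does not depend on $E$. It is non-negative almost everywhere, because optimal measures exist at almost every time. By Fatou's lemma, $\liminf_k\varepsilon_k^{-2}\Phi_k(t)<\infty$ for almost every $t$. We conclude by letting $\eta$ range over a countable family such that each compact subset of $\Omega$ lies in some set $\{\eta=1\}$. ∎

*Proof of Lemma 2.7.* Fix an open set $U\Subset\Omega$ and a compact neighbourhood $S\subset\Omega$ of $\overline U$. By (2.4) there is a sequence $\delta\to0$ along which $\int_S\Theta_{2\delta}\,d\lambda\le C\delta^2$. All limits below are taken along this sequence. Writing $\mathcal B_r(x)$ for a ball, define

$$q_\delta(x)^2=\delta^{-5}\int_{\mathcal B_\delta(x)}\Theta_{2\delta}\,d\lambda .$$

By Fubini's theorem, $q_\delta$ is bounded in $L^2(U)$.

We have $\kappa_{2\delta}\ge c\,\delta^{-3}$ on $\mathcal B_{2\delta}(0)$. Hence, for $\lambda$-almost every $y$ and every $x\in\mathcal B_\delta(y)$,

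$$|J^\delta(x)-n(y)|^2+\delta^2|\nabla J^\delta(x)|^2\le C\,\Theta_{2\delta}(y). \tag{2.8}$$

For any signed measure $m$ with $|m|\le\lambda$, integration of (2.8) against $\omega_\delta(x-y)\,d|m|(y)$ gives

$$\sqrt{|m|^\delta}\,|\nabla J^\delta|\le Cq_\delta,\qquad m^\delta J^\delta-(nm)^\delta\to0\ \text{ in }L^1(U). \tag{2.9}$$

Suppose also that $b=\operatorname{curl}(nm)\in L^2(\Omega)$. Then, in $U$,

$$\nabla m^\delta\times J^\delta=b^\delta+r_\delta,\qquad r_\delta(x)=\int\nabla\omega_\delta(x-y)\times\big(J^\delta(x)-n(y)\big)\,dm(y).$$

Since $|\nabla\omega_\delta|\le C\delta^{-5/2}\sqrt{\omega_\delta}$, the Cauchy–Schwarz inequality and (2.8) yield

$$|r_\delta|\le C\sqrt{|m|^\delta}\,q_\delta. \tag{2.10}$$

For a continuous piecewise affine function $\beta$, the chain rule gives

$$\operatorname{curl}\big(\beta(m^\delta)J^\delta\big)=\beta'(m^\delta)(b^\delta+r_\delta)+\beta(m^\delta)\operatorname{curl}J^\delta\qquad\text{a.e. in }U. \tag{2.11}$$

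We shall use the following observation. Suppose that $V_\delta\to V$ in distributions, that $0\le f_\delta\rightharpoonup\mu$ as measures on $U$, and that

$$|\operatorname{curl}V_\delta|\le\sqrt{f_\delta}\,g_\delta,\qquad \|g_\delta\|_{L^2(U)}\le C_0.$$

Then $|\langle\operatorname{curl}V,Z\rangle|\le C_0\|Z\|_{L^2(\mu)}$ for every test field $Z$. By the Riesz theorem,

$$\operatorname{curl}V=\gamma\mu\quad\text{in }U,\qquad\|\gamma\|_{L^2(\mu)}\le C_0. \tag{2.12}$$

(i) Here $b=0$. Take $\beta(s)=s^+$. On $\{m^\delta>0\}$ we have $|m|^\delta\le2(m^+)^\delta$. So (2.9)–(2.11) give

$$\big|\operatorname{curl}\big((m^\delta)^+J^\delta\big)\big|\le C\sqrt{(m^+)^\delta}\,q_\delta .$$

Extend $m$ by zero outside $\Omega$. The function

$$(m^+)^\delta-(m^\delta)^+=\tfrac12\big(|m|^\delta-|m^\delta|\big)\ge 0$$

tends to zero in $L^1(\mathbb R^3)$, by lower semicontinuity of the total variation. Applying (2.9) to $m^+$, we deduce that $(m^\delta)^+J^\delta\to nm^+$ in distributions on $U$.

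By (2.12), $\operatorname{curl}(nm^+)=\gamma^+m^+$. In the same way, $\operatorname{curl}(nm^-)=\gamma^-m^-$. These two measures are equal, because $\operatorname{curl}(nm)=0$. They are also mutually singular, so both vanish.

(ii) Take $m=\lambda=\rho\,dx+\lambda^s$ and $b=\operatorname{curl}E$. For $M>0$ put $\lambda_M=(\rho-M)^+dx+\lambda^s$. Almost everywhere we have $\lambda^\delta\to\rho$, $J^\delta\to J$ and $\rho J=\rho n$. By dominated convergence and (2.9), in distributions on $U$,

$$\min\{\lambda^\delta,M\}J^\delta\to\min\{\rho,M\}J,\qquad(\lambda^\delta-M)^+J^\delta\to n\lambda_M,\qquad(\lambda^\delta-M)^+\to\lambda_M .$$

Let $M\ge1$. With $\beta(s)=\min\{s,M\}$, the right-hand side of (2.11) is bounded by $|b^\delta|+C\sqrt M\,q_\delta$. Hence $\operatorname{curl}(\min\{\rho,M\}J)\in L^2(U)$. Subtracting this from $b$, we find

$$\operatorname{curl}(n\lambda_M)\in L^2(U). \tag{2.13}$$

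Next take $\beta(s)=(s-M)^+$. On $\{\lambda^\delta>M\}$ we have $1\le\lambda^\delta\le2(\lambda^\delta-M/2)$. Therefore

$$\big|\operatorname{curl}\big((\lambda^\delta-M)^+J^\delta\big)\big|\le C\sqrt{(\lambda^\delta-M/2)^+}\,\big(|b^\delta|+q_\delta\big),$$

with $C$ independent of $M$. By (2.12), $\operatorname{curl}(n\lambda_M)=\gamma_M\lambda_{M/2}$, with $\|\gamma_M\|_{L^2(\lambda_{M/2})}\le C$. By (2.13) this measure has no singular part. Consequently

$$\|\operatorname{curl}(n\lambda_M)\|_{L^1(U)}\le C\Big(\int_\Omega(\rho-M/2)^+dx\Big)^{1/2}\longrightarrow0\qquad\text{as }M\to\infty .$$

Since $n\lambda_M\to n\lambda^s$ in total variation, $\operatorname{curl}(n\lambda^s)=0$ in $U$. ∎

*Proof of Lemma 2.8.* We first write

$$nm=h+DW,\qquad W\in BV(\Omega),\qquad h\in L^2(\Omega;\mathbb R^3),\qquad \operatorname{curl}h=0.$$

Cover $\overline\Omega$ by finitely many open sets $V_i$ such that each $V_i\cap\Omega$ is a simply connected Lipschitz domain. Let $\theta_i$ be a subordinate smooth partition of unity on $\overline\Omega$. On $V_i\cap\Omega$ we have $nm=DW_i$, with $W_i\in BV\subset L^{3/2}$. Then

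$$nm-D\Big(\sum_i\theta_iW_i\Big)=-\sum_iW_i\nabla\theta_i$$

is curl-free and belongs to $L^{3/2}$. We repeat the construction for this field. The local potentials now lie in $W^{1,3/2}\subset L^3$, which gives the decomposition.

By Lemma 2.5(i), for every $Y\in\mathcal K$,

$$\int_\Omega h\cdot Y=\lim_{\delta\to0}\int Y^\delta\cdot n\,dm\le\int j^2\,dm .$$

Since $m\le\lambda$, Lemma 2.5(iii) shows that equality holds for $Y=J$. If $m\neq0$, the current $J$ would therefore be saturated. ∎

## 3 Field-independent critical current: examples

We take $j=1$ and use cylindrical coordinates $(r,\theta,x_3)$.

**Example 3.1 (Solids of revolution).** Let $\Omega$ be a simply connected solid of revolution, and let $J_0$ and $A_e(t)$ have the form $f(r,x_3)e_\theta$. In this situation it is customary to look only for solutions with constant scalar potential. Theorem 2.4 shows that there are no others.

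Indeed, fields of this form are exactly those invariant under all the maps

$$Y\mapsto(\det O)\,O\,Y(O^{-1}\cdot),$$

where $O$ is an orthogonal map fixing the axis pointwise. These maps send solutions to solutions. By uniqueness, $J$, $F$ and $E$ all have the same form. Then $\partial_\theta\varphi$ is independent of $\theta$ and has zero mean, while the other derivatives of $\varphi$ vanish. Hence $E=-F$.

**Example 3.2 (A saturated ring).** Let $\Omega=\{1<r<2,\ 0<x_3<1\}$, and let $A_e=-t\,re_\theta$ near $\overline\Omega$. This corresponds to a uniform applied field. Take $J(t)=e_\theta$ in $\Omega$ for all $t$, so that $F=-re_\theta$. The choice $h=e_\theta/r$ shows that $J$ is saturated.

Let $\varphi=\varphi(\theta)$ be any periodic function of bounded variation with $\varphi'\ge-d\theta$. Then

$$E=-F+D\varphi=e_\theta\,(r^2d\theta+\varphi')\,dr\,dx_3 .$$

The scalar factor is non-negative and $\varphi'$ has zero total mass. Therefore

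$$\mathcal R(E)=\int_\Omega r\,dx=-\int_\Omega F\cdot J .$$

All these fields are thus solutions with the same data. If $\varphi$ has a jump, part of the voltage drop is concentrated on a cross-section. So both uniqueness and integrability can fail for a saturated current.

## 4 Magnetization with a field-dependent critical current

In real materials the critical current depends on the temperature and on the magnetic field. We therefore consider

$$j(t,x)=j_c\big(t,x,B(t,x)\big),$$

where $j_c\colon[0,T]\times\mathbb R^6\to(0,\infty)$ is bounded and continuous. Dependence on the applied field is included in the variables $(t,x)$. We assume that $j_c^2$ is semiconcave, in the following sense.

**(S)** There is $\ell>0$ such that, for every $t\in[0,T]$ and $\xi\in\mathbb R^6$, some $p\in\mathbb R^6$ with $|p|\le\ell$ satisfies

$$j_c(t,\xi')^2\le j_c(t,\xi)^2+p\cdot(\xi'-\xi)+\ell|\xi'-\xi|^2\qquad\text{for all }\xi'\in\mathbb R^6.$$

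Solutions and saturation are defined as before, with $\mathcal K$ and $\mathcal R$ computed from $j(t,\cdot)$. The reduced problem is now a quasi-variational inequality, and we make no claim about its solvability or about the uniqueness of $J$. We show that the electric field introduces no further indeterminacy.

**Theorem 4.1.** *Assume (S), and let $(J,E)$ be a solution. For almost every $t$ at which $J(t)$ is not saturated, $E(t)$ is the only optimal measure for $(F(t),J(t))$. It is integrable and satisfies (1.1) almost everywhere. In particular, in a simply connected body the history of the current determines the electric field.*

*Proof.* By (2.1), $B$ is uniformly bounded and continuous in $x$. So $j(t,\cdot)$ is continuous, and on $\overline\Omega$ it lies between two positive constants independent of $t$. Lemmas 2.5, 2.7 and 2.8 and inequality (2.7) therefore remain valid. It suffices to prove (2.4), after which we conclude as in Theorem 2.4.

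Apply (S) with $\xi=(x,B(x))$ and $\xi'=(x-z,B(x-z))$, and average against $\kappa_\varepsilon$. This gives

$$(j^2*\kappa_\varepsilon-j^2)(x)\le\ell\,|L_\varepsilon B(x)|+\ell\varepsilon^2+\ell\sup_{|z|\le\varepsilon}|B(x-z)-B(x)|^2. \tag{4.1}$$

The first term is controlled by (2.5). For the last one we cannot assume that $B$ is Lipschitz, and we use the following lemma, proved below.

**Lemma 4.2.** *For $\lambda$-almost every $x$, every $k\ge0$ and $|z|\le\varepsilon_k$,*

$$|B(x-z)-B(x)|\le C\varepsilon_k\Big(1+\sum_{i=0}^k\sqrt{\Theta_{\varepsilon_i}(x)}\Big).$$

Set $I_k=\int\eta^2\Theta_{\varepsilon_k}\,d\lambda$. Insert (4.1) in (2.7). By (2.5) and Young's inequality,

$$\ell\,|L_\varepsilon B|\le\tfrac14\Theta_\varepsilon+C\varepsilon^2.$$

With Lemma 4.2 we obtain

$$I_k\le\Phi_k(t)+C\varepsilon_k^2\int\eta^2\Big(\sum_{i=0}^k\sqrt{\Theta_{\varepsilon_i}}\Big)^2d\lambda, \tag{4.2}$$

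where now $\Phi_k=-4\dot Q_{\varepsilon_k}+C\varepsilon_k^2N$. As before, $\int_0^T\Phi_k\,dt\le C\varepsilon_k^2$.

We use (4.2) twice. First, the functions $\Theta_{\varepsilon_i}$ are uniformly bounded, so

$$I_k\le\Psi_k(t):=\Phi_k(t)+C(k+1)^2\varepsilon_k^2N(t).$$

The functions $\Psi_k$ are non-negative almost everywhere, and $\int_0^T\Psi_k\,dt\le C(k+1)^24^{-k}$. Hence $\Lambda=\sum_k2^k\Psi_k$ belongs to $L^1(0,T)$.

Second, the Cauchy–Schwarz inequality gives $\big(\sum_i\sqrt{\Theta_{\varepsilon_i}}\big)^2\le2\sum_i2^i\Theta_{\varepsilon_i}$. So (4.2) improves to

$$0\le\varepsilon_k^{-2}I_k\le\varepsilon_k^{-2}\Phi_k(t)+C\Lambda(t).$$

The right-hand side does not depend on the optimal measure, and its integral over $(0,T)$ is bounded uniformly in $k$. Fatou's lemma yields (2.4), as in Lemma 2.6. ∎

*Proof of Lemma 4.2.* For $k\le1$ the boundedness of $B$ is enough, so let $k\ge2$. In the integral defining $B$, split

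$$J=n(x)\mathbf 1_{\mathcal B_1(x)}+J\,\mathbf 1_{\mathbb R^3\setminus\mathcal B_1(x)}+\big(J-n(x)\big)\mathbf 1_{\mathcal B_1(x)} .$$

The first term generates a field that is affine in $\mathcal B_1(x)$, with bounded slope. The second generates a field with bounded gradient in $\mathcal B_{1/2}(x)$. Each contributes at most $C\varepsilon_k$ to the increment.

The third term is bounded, so its restriction to $\mathcal B_{2\varepsilon_k}(x)$ also contributes at most $C\varepsilon_k$. There remain the shells $\{\varepsilon_{i+1}\le|y-x|<\varepsilon_i\}$ with $0\le i\le k-2$. On the $i$-th shell the increment of the kernel is at most $C\varepsilon_k\varepsilon_i^{-3}$, while the integral of $|J-n(x)|$ is at most $C\varepsilon_i^3\sqrt{\Theta_{\varepsilon_i}(x)}$. Summing over $i$ proves the lemma. ∎

## 5 Field-dependent critical current: an example

**Example 5.1 (Kim's law).** The law of Kim, Hempstead and Strnad [17] is

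$$j=\frac{j_0}{1+|B+B_e|/B_0},\qquad j_0,B_0>0 .$$

Assume that $B_e$ is continuous, with first and second space derivatives bounded uniformly in time. We have $j^2=f(|B+B_e|)$, where $f'\le0$ and both $f'$ and $f''$ are bounded on $[0,\infty)$. If $e$ is a subgradient of the Euclidean norm at $a\in\mathbb R^3$, then

$$f(|a'|)\le f(|a|)+f'(|a|)\,e\cdot(a'-a)+C|a'-a|^2 .$$

Composing with the Taylor expansion of $B_e$ gives (S), although the law is not differentiable where the total field vanishes. Theorem 4.1 therefore applies to every solution of Kim's model in the sense of Section 4.
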